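# Explicit single-ancilla circuits for many-body non-Hermitian dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

One ancillary qubit suffices to embed a non-Hermitian evolution in a unitary one, but an efficient circuit for that unitary is hard to find. Variational compilation has no efficiency guarantee, and high-precision algorithms with guarantees need a growing ancilla register. We construct explicit circuits that use exactly one ancilla, measure it only at the end, and need no training. For any time-independent non-Hermitian sum of Pauli operators, the gate count is nearly linear in the size of the sum, nearly quadratic in the evolution time, polynomial in the transient growth, and polylogarithmic in the inverse error. The success probability can be brought arbitrarily close to the largest possible value. We prove a similar result for time-dependent dissipative Hamiltonians. The main tool is a way to add operators without any workspace, which also answers a question of Zhang and Shao on block encodings.

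## I. INTRODUCTION

Non-Hermitian Hamiltonians describe gain, loss and postselection, and they give rise to exceptional points and skin effects [1]. Their propagators are not unitary, so a closed quantum simulator has to realize them inside a larger system. Wu *et al.* [2] showed that one extra qubit is enough. Their dilated Hamiltonian, however, depends on the full many-body propagator.

Several strategies have been used to obtain circuits. Liu *et al.* [3] trained a variational circuit to reproduce the dilated evolution and tested it on an Ising chain of five spins. They compute the target unitary classically, which limits the method to about twelve qubits. Later variational work [4] also relies on training. Algorithms based on linear systems [5] or on linear combinations of Hamiltonian simulations (LCHS) [6,7] are provably efficient and depend polylogarithmically on the inverse error $1/\varepsilon$, but their ancilla registers grow with the problem.

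The known ways to save ancillas each give something up. Fang, George and Tong [8] use one ancilla, but they measure it at every step, assume dissipative dynamics, and need a number of steps proportional to $T^2/\varepsilon$ for time $T$. Randomization and classical extrapolation [9] return expectation values rather than the evolved state. Vasconcelos and Gilyén [10] return all but one ancilla to its initial state, but still need the others during the computation. The matrix arithmetic of Kang and Su [11] uses at most two ancillas and performs addition by product formulas. Even for encoding a Hermitian sum, the best single-ancilla bound we know grows as $\exp[O(\sqrt{\log(1/\varepsilon)})]$. It is due to Zhang and Shao [12], who ask whether polylogarithmic dependence is possible with any constant number of ancillas.

Here we obtain polylogarithmic dependence with one ancilla, both for sums and for the full non-Hermitian propagator. We represent an operator $A$ by its graph, the subspace of vectors $|0\rangle\psi+|1\rangle A\psi$. This is a classical device in operator theory [13], and the dilated states of Ref. [2] have the same form. The new step assembles a graph from small blocks, so that a few system qubits can act as an index register while they still hold data. It is related in spirit to borrowed qubits and catalytic memory [14].

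Section II states and proves the results. Section III applies them to the Ising chain of Ref. [3] and compares costs. Section IV discusses what remains open.

## II. METHODOLOGY

Consider an $n$-qubit Hamiltonian $H=\sum_jh_jP_j$, with complex $h_j$ and Pauli strings $P_j$ of arbitrary weights $|P_j|$. Let $U(t)$ be its propagator, and put

$$\ell=\sum_j(1+|P_j|),\qquad \alpha=\sum_j|h_j|.$$

We count single-qubit and CNOT gates and measure errors in operator norm. The symbol $\tilde O(g)$ means $O(g\log^c(g/\varepsilon))$ for an absolute constant $c$.

For $\|A\|\le1$, define a unitary in the ancilla basis by

$$W(A)=\begin{pmatrix}\sqrt{I-A^\dagger A}&-A^\dagger\\A&\sqrt{I-AA^\dagger}\end{pmatrix}.\tag{1}$$

If the ancilla starts in $|0\rangle$ and is found in $|1\rangle$, then $A$ has been applied to the system.

**Theorem 1.** Let $H$ be time independent. Suppose we are given $\gamma>0$ and $C\ge1$ with

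$$\|U(T)\|\le\gamma,\qquad\|U(t)\|\le C\gamma^{t/T}\quad(0\le t\le T).\tag{2}$$

Put $\tau=1+\alpha T+|\ln\gamma|$. For $\delta,\varepsilon\in(0,1/2]$, there is a unitary circuit on $n+1$ qubits that approximates $W[(1-\delta)U(T)/\gamma]$ to error $\varepsilon$ with

$$\tilde O(\ell\,\tau^2C^3/\delta)\tag{3}$$

gates.

The Hamiltonian need not be local, diagonalizable or dissipative. The constant $C$ measures only the growth in excess of a uniform exponential rate.

**Theorem 2.** Let $H(t)=H_R(t)-iL(t)$, with $H_R(t)$ Hermitian and $0\le L(t)\le\beta I$. Suppose $[0,T]$ splits into $p$ intervals on which every $h_j(t)$ is a polynomial of degree at most $\nu$, and that $\sum_j|h_j(t)|\le\alpha$. If $\|U(T)\|\le\gamma\le1$, the conclusion of Theorem 1 holds with gate count

$$\tilde O\!\left(\mathrm{poly}(\nu+1)\,\frac{\ell\,(p+\alpha T)(1+\beta T)}{\gamma\delta}\right).\tag{4}$$

In both cases the circuit can be written down classically in time polynomial in its gate bound (Sec. III C).

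### A. Encoding operators as subspaces

All circuits below act on the same $n+1$ qubits. A unitary has *cost* $g\ge1$ if, for every $\eta\in(0,1/2]$, it can be approximated to error $\eta$ with $g\,\mathrm{polylog}(g/\eta)$ gates. A subspace $\Gamma$ with projector $\Pi_\Gamma$ has cost $g$ if every phase gate $e^{i\phi\Pi_\Gamma}$ has cost $g$.

Errors add along a product of unitaries, so costs add too. Each lemma below raises the degree of the polylogarithm by a bounded amount, and we nest the lemmas only to a fixed depth.

Three rules are immediate. Orthogonal complements have equal cost. Costs add under orthogonal sums. The cost of an image $V\Gamma$ is at most that of $V$ plus that of $\Gamma$, up to a constant.

**Lemma 1 (projection).** Let $\Gamma$ and $\Lambda$ have cost $g$, and suppose $\|\Pi_\Lambda v\|\ge\sigma\|v\|$ for all $v\in\Gamma$. Then $\Pi_\Lambda\Gamma$ has cost $g/\sigma$.

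*Proof.* Let $v_i$ be an orthonormal eigenbasis of $\Pi_\Gamma\Pi_\Lambda\Pi_\Gamma$ on $\Gamma$. The spaces $\mathrm{span}\{v_i,\Pi_\Lambda v_i\}$ are mutually orthogonal and invariant under both projectors.

Fixed-point amplitude amplification [15] uses $O(\sigma^{-1}\log(1/\eta))$ phase gates about an initial and a target state. Its angles depend only on $\sigma$ and $\eta$, and it reaches fidelity $1-\eta^2$ whenever the initial overlap is at least $\sigma$. Let $Q$ be this sequence, built from the phase gates of $\Gamma$ and $\Lambda$. It acts in all the invariant spaces at once, so $Q\Pi_\Gamma Q^\dagger$ is within $\eta$ of the projector onto $\Pi_\Lambda\Gamma$. Now conjugate $e^{i\phi\Pi_\Gamma}$ by $Q$. ∎

Call the ancilla and the first $b$ system qubits the *label qubits*. Fixing their computational-basis values defines a subspace, which we call a *slot*. Any unitary on the label qubits takes $O(4^b)$ gates [16], and in this subsection we take $g\ge4^b$.

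Let $\mathcal E$ and $\mathcal F$ be sums of disjoint sets of slots. The graph of $A:\mathcal E\to\mathcal F$ is

$$\Gamma(A)=\{v+Av:v\in\mathcal E\}.$$

An $n$-qubit operator is regarded as a map $\mathcal S_0\to\mathcal S_1$, where $\mathcal S_a$ is the subspace with the ancilla in $|a\rangle$. We use four properties of graphs.

- **(G1) Continuity.** $\|\Pi_{\Gamma(A)}-\Pi_{\Gamma(A')}\|\le\|A-A'\|$, because every unit vector in either graph is within $\|A-A'\|$ of the other graph.
- **(G2) Adjoints.** The complement of $\Gamma(A)$ in $\mathcal E\oplus\mathcal F$ is $\Gamma(-A^\dagger)$, and a phase gate on $\mathcal F$ multiplies $A$ by a phase. Adjoints and phase factors therefore preserve cost.
- **(G3) Restriction.** For a sum of slots $\mathcal F'\subset\mathcal F$, we have $\Gamma(\Pi_{\mathcal F'}A)=\Pi_{\mathcal E\oplus\mathcal F'}\Gamma(A)$. By Lemma 1, restricting the output multiplies the cost by $O(1+\|A\|)$. By (G2), the same holds for the input.
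- **(G4) Inversion.** For an invertible $n$-qubit operator, flipping the ancilla maps $\Gamma(A)$ to $\Gamma(A^{-1})$.

For an $n$-qubit operator, write $J(A)=|1\rangle\langle0|\otimes A-|0\rangle\langle1|\otimes A^\dagger$. Up to phases, $e^{J(A)}$ is the encoding used in Ref. [11].

**Lemma 2 (singular values).** Let $\Gamma(A)$ have cost $g$.

(a) For $\lambda>0$, the graph $\Gamma(\lambda A)$ has cost $g\max(\lambda,1/\lambda)$, whatever the norm of $A$.

(b) If $\|A\|\le1$, some unitary of cost $g$ maps $\mathcal E$ onto $\Gamma(A)$ and is the identity outside $\mathcal E\oplus\mathcal F$.

(c) If $A$ is an $n$-qubit operator with $\|A\|\le1$, then $e^{xJ(A)}$ has cost $g$ for $x\in[-1,1]$, and $W[(1-\delta)A]$ has cost $g/\delta$.

*Proof.* The singular vectors of $A$ define orthogonal planes $\mathrm{span}\{v,w\}$ with $Av=\tan\theta\,w$. Let $X,Y,Z$ be the Pauli matrices in such a plane. The available gates

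$$e^{i\phi(\Pi_{\mathcal E}-\Pi_{\mathcal F})},\qquad e^{i\phi(2\Pi_{\Gamma(A)}-\Pi_{\mathcal E}-\Pi_{\mathcal F})}$$

act there as $e^{i\phi Z}$ and $e^{-i\theta Y}e^{i\phi Z}e^{i\theta Y}$. They are the identity outside $\mathcal E\oplus\mathcal F$, and unpaired singular vectors behave as in a plane with $\theta=0$.

Each claim asks for a rotation $e^{-if(\theta)Y}$. In the order stated, the functions $f$ are

$$\arctan(\lambda\tan\theta)-\theta,\qquad\theta,\qquad x\tan\theta,\qquad\arcsin[(1-\delta)\tan\theta].$$

We use quantum signal processing in the following form [17, Theorems 3 and 5]. Let $c(\theta)$ and $s(\theta)$ be real cosine and sine polynomials in $2\theta$, of degree at most $k$, with $c^2+s^2\le1$. Then some product of $2k$ factors $e^{-i\theta Y}$, interleaved with $Z$ rotations, equals $cI-isY+i(c'Z+s'X)$ with real $c',s'$.

Conjugation by $Z$ reverses the sign of $\theta$ in every second factor, so this product consists of $O(k)$ available gates. If $|c+is-e^{if}|\le\eta^2$, unitarity gives $c',s'=O(\eta)$. The product is then within $O(\eta)$ of $e^{-ifY}$. It remains to choose $c$ and $s$.

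For (a), put $\rho=(1-\lambda)/(1+\lambda)$. Then

$$e^{if}=\left(\frac{1+\rho e^{-2i\theta}}{1+\rho e^{2i\theta}}\right)^{1/2}.$$

This function is $\pi$-periodic. It is analytic and $O(1)$ in a strip of width $\Delta=\Theta(1-|\rho|)=\Theta(\min(\lambda,1/\lambda))$, so its $k$th Fourier coefficient is $O(e^{-\Delta|k|})$.

In the other cases only $|\theta|\le\pi/4$ matters. The function $e^{if}$ is analytic and $O(1)$ within distance $\Delta$ of this interval, where $\Delta=\Theta(\delta)$ for the last function and $\Delta=\Theta(1)$ otherwise. Multiply it by an even Gevrey cutoff $0\le\chi\le1$ that equals one on the interval, vanishes beyond distance $\Delta/2$, and satisfies $|\chi^{(j)}|\le[O(1/\Delta)]^j(j!)^2$. By Cauchy's estimate the product obeys derivative bounds of the same form. Extend it $\pi$-periodically. Integration by parts bounds its Fourier coefficients by $O(e^{-\Omega(\sqrt{\Delta|k|})})$.

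In all cases, truncate the series at degree $O(\Delta^{-1}\log^2[1/(\Delta\eta)])$ and divide by $1+O(\eta^2)$ to keep the modulus at most one. Since $f$ is odd, the real and imaginary parts are the required $c$ and $s$. ∎

### B. Adding operators without workspace

The usual way to add $m$ operators needs an index register of $\log_2m$ qubits. Adding them in pairs avoids the register, but it loses a polylogarithmic factor at each of $\log_2m$ levels. The next lemma merges many pieces in a single level.

**Lemma 3 (assembly).** Let $d=2^b\ge2$, let $\mathcal E$ consist of $d$ slots, and let $A:\mathcal E\to\mathcal F$. Suppose that the restriction $A_x$ to each slot $x$ has norm at most $\mathrm{poly}(d)$ and a graph of cost $g$. Then $\Gamma(A)$ has cost $\mathrm{poly}(d)\,g$.

*Proof.* By Lemma 2(a), we may rescale $A$ so that $\|A_x\|\le1/(4d)$, and undo this at the end. Split $\mathcal E$ into halves $\mathcal E_1$ and $\mathcal E_2$ of $d/2$ slots each, and pair their slots. For $v\in\mathcal E_1$, let $\tilde v$ be its copy in $\mathcal E_2$. Consider the product, in any order,

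$$R=\prod_{x\subset\mathcal E_1}\left(I-2\Pi_{\Gamma(A_x)}\right).$$

It has cost $dg$ and three properties:

1. It is the identity on $\mathcal E_2$.
2. By (G1), it is within $1/4$ of $I-2\Pi_{\mathcal E_1}$.
3. The range of $I-R$ lies exactly in $\Gamma(A|_{\mathcal E_1})$, because each factor changes a vector by an element of that graph.

Thus for $v\in\mathcal E_1$,

$$R(v-\tilde v)=(v-\tilde v)-(u+Au),\tag{5}$$

where $u\in\mathcal E_1$ and $\|u-2v\|\le\|v\|/4$. In particular, the linear map $v\mapsto u$ is onto $\mathcal E_1$.

Project Eq. (5) onto $\Lambda=\{w+\tilde w:w\in\mathcal E_1\}\oplus\mathcal F$. The first term vanishes, leaving

$$-\tfrac12(u+\tilde u)-Au.\tag{6}$$

Its norm is at least $\|v-\tilde v\|/2$. The subspaces $\{v-\tilde v\}$ and $\Lambda$ are defined by the label qubits alone. Lemma 1 therefore shows that the subspace of all vectors (6) has cost $\mathrm{poly}(d)\,g$. A label unitary sending $(u+\tilde u)/\sqrt2$ to $u$ turns it into $\Gamma_1=\Gamma(\sqrt2A|_{\mathcal E_1})$.

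Exchanging the halves gives $\Gamma_2=\Gamma(\sqrt2A|_{\mathcal E_2})$. Since $\Gamma_2\perp\mathcal E_1$ and $\|\sqrt2A\|\le1/4$, property (G1) gives $\|\Pi_{\Gamma_1}v\|\le\|v\|/4$ on $\Gamma_2$. Lemma 1 then applies to the second term of the orthogonal sum

$$\Gamma(\sqrt2A)=\Gamma_1\oplus\Pi_{\Gamma_1^\perp}\Gamma_2.$$

Rescaling completes the proof. ∎

The reflections in $R$ do not commute, but this affects only the map $v\mapsto u$. The resulting subspace does not depend on that map, so no product-formula error arises. By (G2), Lemma 3 also assembles a map from its components in $d$ output slots.

**Lemma 4 (short sums).** Let $A_1,\dots,A_m$ be $n$-qubit operators of norm $O(1)$ whose graphs have cost $g$. For a unit vector $c\in\mathbb C^m$, the graph of $A=\sum_jc_jA_j$ has cost $\mathrm{poly}(m)\,g$.

*Proof.* Choose the least $b\ge1$ with $d=2^b\ge m$. If $n<b$, the whole register has dimension $O(m)$, and direct synthesis takes $O(m^2)$ gates.

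Otherwise $\mathcal S_0$ and $\mathcal S_1$ contain $d$ slots each. Fix an input slot $x$ and an output slot $y$, and proceed as follows.

1. Use (G3) to obtain the graph of each block $(A_j)_{yx}$.
2. Permute the output slots so that the $j$th block takes its values in slot $j$. Assign the zero map to unused slots.
3. Use Lemma 3 to assemble these blocks into one map from slot $x$ to $\mathcal S_1$.
4. Apply a label unitary on $\mathcal S_1$ whose $y$th row is $(c_1,\dots,c_m,0,\dots,0)$, and restrict the output to $y$.

The result is the graph of $A_{yx}$. Now assemble over $y$, and then over $x$. The nesting depth is fixed, all norms are $O(\sqrt d)$, and each level multiplies the cost by $\mathrm{poly}(d)$. ∎

Coefficient vectors of other lengths are handled by Lemma 2(a). We apply Lemma 4 only to polylogarithmically many terms. Longer sums are reduced to this case by extrapolation, an idea taken from multiproduct formulas [12,18].

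**Lemma 5 (long sums).** Suppose the $n$-qubit operators $A_1,\dots,A_m$ have factorizations $A_j=F_jG_j$ with

$$\sum_jF_jF_j^\dagger\le I,\qquad\sum_jG_j^\dagger G_j\le I.\tag{7}$$

If $e^{xJ(A_j)}$ has cost $g_j$ for $x\in[-1,1]$, then $\Gamma(\sum_jA_j)$ has cost $\sum_jg_j$.

The factors enter only the analysis. Condition (7) holds whenever $\sum_j\|A_j\|\le1$, by taking $F_j=\|A_j\|^{1/2}I$.

*Proof.* Write $J(A_j)=\mathsf F_j\mathsf G_j$, where

$$\mathsf F_j=\begin{pmatrix}0&-G_j^\dagger\\F_j&0\end{pmatrix},\qquad\mathsf G_j=\begin{pmatrix}G_j&0\\0&F_j^\dagger\end{pmatrix}.$$

By Eq. (7), the block row $\mathsf F=(\mathsf F_j)$ and the block column $\mathsf G=(\mathsf G_j)$ are contractions. For complex $|x|\le1$,

$$e^{xJ(A_j)}=I+x\mathsf F_j\Phi_j\mathsf G_j,\qquad\Phi_j=\sum_{k\ge0}\frac{(x\mathsf G_j\mathsf F_j)^k}{(k+1)!},\qquad\|\Phi_j\|\le2.$$

Let $\Phi=\bigoplus_j\Phi_j$, and let $\mathsf T$ be the strictly lower block-triangular part of $\mathsf{GF}$. Expanding the ordered product gives

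$$V(x):=e^{xJ(A_m)}\cdots e^{xJ(A_1)}=I+x\mathsf F\Phi(I-x\mathsf T\Phi)^{-1}\mathsf G.\tag{8}$$

Put $\zeta=\lceil\log_22m\rceil$. The standard bound for triangular truncation gives $\|\mathsf T\|\le\zeta$. Indeed, repeated bisection of the index set writes $\mathsf T$ as a sum of at most $\zeta$ matrices, each a direct sum of submatrices of the contraction $\mathsf{GF}$.

Hence $\|V(x)-I\|\le1/3$ on the disk $|x|\le x_0=1/(8\zeta)$. In terms of ancilla blocks, the function $M(x)=V_{10}(x)V_{00}(x)^{-1}$ is analytic on this disk, and

$$\|M(x)\|\le\tfrac12,\qquad M'(0)=\sum_jA_j.$$

For real $x$, its graph is $V(x)\mathcal S_0$, which has cost $\sum_jg_j$.

Take $h=x_0/(2K)$ and use the central-difference formula

$$M'(0)\approx\sum_{k=1}^K\frac{(-1)^{k+1}(K!)^2}{kh\,(K-k)!\,(K+k)!}\,[M(kh)-M(-kh)].\tag{9}$$

It is exact for polynomials of degree at most $2K$, and its weights are at most $1/h$ in modulus. The Taylor remainder of $M$ beyond that degree is at most $4^{-K}/2$ at every node. The error is therefore at most $16\zeta K^24^{-K}$.

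Choose $K=O(\log(m/\eta))$. The weight vector has length between $1$ and $\sqrt{2K}/h$. Lemmas 4 and 2(a) thus give the graph of the right side of Eq. (9) with polylogarithmic overhead, and (G1) finishes the proof. ∎

The unitary $e^{xJ(h_jP_j/\alpha)}$ is a Pauli rotation up to a change of ancilla basis, so it takes $O(1+|P_j|)$ gates. Lemmas 5 and 2(c) give the following.

**Corollary.** The unitary $W(H/2\alpha)$ can be approximated to error $\varepsilon$ on $n+1$ qubits with $\tilde O(\ell)$ gates.

The same proof covers any weighted sum of Hermitian terms of norm one whose controlled evolutions are available. This answers the question of Ref. [12] affirmatively. The lower bounds proved there concern circuits whose additional gates act only on ancillas, whereas our label unitaries also act on the system.

### C. Time-independent Hamiltonians

We now prove Theorem 1. Replacing $H$ by $H-i(\ln\gamma)I/T$ reduces the problem to $\gamma=1$. Put

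$$r=\lceil2\tau\rceil,\qquad A=-iHT/r,\qquad B=e^A.$$

The Pauli coefficients of $A$ have absolute sum at most $1/2$, so $\|B\|<2$. Equation (2) gives $\|B^r\|\le1$, and hence $\|B^j\|\le C$ for all $j\ge0$. We use two discretized contour integrals, as is common for quantum matrix functions [19].

*One time step.* By Lemma 5, $\Gamma(A)$ has cost $\ell$. By Lemma 4 and (G4), so does the graph of $(I-A/z)^{-1}$ for $|z|=1$. These operators have norm at most two, and

$$\frac1q\sum_{z^q=1}e^z(I-A/z)^{-1}=\sum_{\substack{j,k\ge0\\j\equiv k\ (\mathrm{mod}\ q)}}\frac{A^j}{k!}=B+O(2^{-q}).$$

Taking $q=O(\log(1/\eta))$ and using Lemma 4 shows that $\Gamma(B)$ has cost $\ell$.

*The full evolution.* For $a=1,2$ and $|z|=1$, define

$$R_a(z)=(I-e^{-a/r}zB)^{-1}=\sum_{j\ge0}e^{-aj/r}z^jB^j,\qquad\|R_a(z)\|\le2Cr.$$

Their graphs have cost $\ell$ by Lemma 4 and (G4). With $m=r\lceil1+\ln(C/\eta)\rceil$, averaging over the $m$th roots of unity selects the powers $j\equiv r\pmod m$:

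$$\frac1m\sum_{z^m=1}z^{-r}[R_1(z)-R_2(z)]=(e^{-1}-e^{-2})B^r+O(\eta).\tag{10}$$

We apply Lemma 5 to the operators

$$A_z=\frac{z^{-r}[R_1(z)-R_2(z)]}{16C^2m}.$$

To check Eq. (7), write $R_a(z)=\sum_{s=0}^{m-1}z^sD_s$ on these roots of unity. Then $\|D_s\|\le2Ce^{-s/r}$, and Parseval's identity gives

$$\frac1m\sum_zR_a^\dagger R_a=\sum_sD_s^\dagger D_s\le8C^2r\,I.$$

The same bound holds for $R_aR_a^\dagger$. The resolvent identity yields

$$A_z=\frac{R_1}{\sqrt{8C^2rm}}\cdot\left[\tfrac12z^{1-r}r(e^{-1/r}-e^{-2/r})B\right]\frac{R_2}{\sqrt{8C^2rm}}.$$

The bracket has norm at most one, so this factorization satisfies Eq. (7).

By Lemma 2(a), the graph of $R_a/(2Cr)$ has cost $\ell Cr$. By Lemma 4, so does the graph of the contraction $z^{-r}(R_1-R_2)/(4Cr)$. The operator $A_z$ is this contraction times $r/(4Cm)\le1$. Lemma 2(c) therefore implements $e^{xJ(A_z)}$ at cost $\ell Cr$.

Lemma 5 now gives $\Gamma(\sum_zA_z)$ at cost $m\ell Cr$. Rescale by $16C^2/(e^{-1}-e^{-2})$ and use Eq. (10) with (G1). This shows that $\Gamma(B^r)$ has cost $\ell r^2C^3$. A final use of Lemma 2(c) proves Theorem 1. ∎

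### D. Time-dependent Hamiltonians

We prove Theorem 2 in three steps.

*Reduction to unitary evolutions.* This step is a form of LCHS [6], which we derive for completeness. Let $U_z$ be the time-$T$ propagator of $H_R(t)+zL(t)$. It is entire in $z$, and $\|U_z\|\le e^{\beta T\max(\mathrm{Im}\,z,0)}$. By the Paley–Wiener–Schwartz theorem, $U_z=\langle\omega,e^{-izs}\rangle$ for a matrix-valued distribution $\omega$ supported on $0\le s\le\beta T$.

Let $\chi$ be a Gevrey cutoff that equals one on $[-1,\beta T+1]$ and is supported in $[-2,\beta T+2]$. On the latter interval, expand

$$\chi(s)e^{-s}=\sum_kc_ke^{-iks},\qquad k\in\frac{2\pi\mathbb Z}{\beta T+4}.$$

The derivatives of the left side have $L^1$ bounds independent of $\beta T$. Integration by parts gives $|c_k|=O(e^{-\Omega(\sqrt{|k|})}/(\beta T+4))$. Pairing with $\omega$ yields

$$U(T)=U_{-i}=\sum_kc_kU_k,\qquad\sum_k|c_k|=O(1).\tag{11}$$

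For error $\eta$ it suffices to keep $|k|=O(\log^2(1/\eta))$. This leaves $O((1+\beta T)\log^2(1/\eta))$ unitary terms.

*One unitary step.* Fix $k$. Split $[0,T]$ into $O(p+(1+|k|)\alpha T)$ steps. On each, the coefficients of $H_R+kL$ are polynomials, and the step length times their absolute sum is at most $1/2$. The propagator $V$ of a step satisfies $\|V-I\|\le1/2$.

Let $V_N$ be the first-order Pauli product formula for $V$, with $N$ equal substeps and coefficients evaluated at their right endpoints. Its part of order $s$ in the coefficients has norm at most $2^{-s}/s!$ and tends to the $s$th Dyson term as $N\to\infty$.

This part is a polynomial in $1/N$ of degree at most $s(\nu+1)$. To see this, group terms by which time indices coincide. One obtains an $N$-independent linear combination of expressions

$$N^{-s-u}\sum_{1\le l_1<\dots<l_{s'}\le N}(\text{a monomial of degree }u\text{ in the }l_i),$$

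with $s'\le s$ and $u\le s\nu$. Each sum is a polynomial in $N$ of degree at most $u+s'$.

Keep the orders $s\le K$, and put $d=K(\nu+1)$ and $N_0=4d^2$. Every point of $[0,1/N_0]$ is within $N_0^{-2}$ of a node $1/N$ with $N_0\le N\le N_0^2$. For a real polynomial $f$ of degree at most $d$, Markov's inequality on this interval reads $\|f'\|_\infty\le2d^2N_0\|f\|_\infty$. It follows that $|f(0)|\le2\max_N|f(1/N)|$.

Linear-programming duality then gives weights with $\sum_N|w_N|\le2$ and $\sum_Nw_Nf(1/N)=f(0)$ for all such $f$. Therefore

$$V=\sum_Nw_NV_N+O(2^{-K}).$$

The unitary $e^{xJ(w_NV_N/2)}$ is an ancilla rotation conjugated by controlled-$V_N$, so it takes $O(\ell N)$ gates. With $K=O(\log(1/\eta))$, Lemmas 5 and 2(a) show that $\Gamma(V)$ has cost $g=\mathrm{poly}(\nu+1)\,\ell$.

*Multiplying the steps.* Use the first system qubit to split $\mathcal S_a=\mathcal S_{a0}\oplus\mathcal S_{a1}$. An ancilla flip followed by the reflection $2\Pi_{\Gamma(V)}-I$ acts as $V^\dagger$ on $\mathcal S_0$ and as $V$ on $\mathcal S_1$. Thus $V\mathcal S_{10}$ has cost $g$.

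Since $\|V-I\|\le1/2$, this subspace is the graph of a contraction $\mathcal S_{10}\to\mathcal S_{11}$. Lemma 2(b) gives a unitary $Q$, trivial on $\mathcal S_0$, with $Q\mathcal S_{10}=V\mathcal S_{10}$. Hence $Q^\dagger V=u_0\oplus u_1$ on $\mathcal S_1$, with both $u_i$ unitary.

Restrict $Q^\dagger\Gamma(V)$ and permute slots to get the graph of $u_i:\mathcal S_{01}\to\mathcal S_{1i}$. Swapping these two slots and then reflecting about the graph within them applies $u_i$ on $\mathcal S_{1i}$ and $u_i^\dagger$ on $\mathcal S_{01}$. Do this for both $i$, and then apply $Q$. The result has cost $g$, acts as $V$ on $\mathcal S_1$, and fixes $\mathcal S_{00}$ pointwise.

The product of these unitaries over all steps maps $\Gamma(I|_{\mathcal S_{00}})$ to $\Gamma(U_k|_{\mathcal S_{00}})$. Exchanging the roles of $\mathcal S_{00}$ and $\mathcal S_{01}$ gives the other half of the graph. The halves are orthogonal because $U_k$ is unitary. So $\Gamma(U_k)$ has cost $g\,[p+(1+|k|)\alpha T]$.

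Finally, apply Lemmas 2(c) and 5 to the truncated sum (11), divided by a constant bound on $\sum_k|c_k|$. Rescale to $U(T)/\gamma$ and apply Lemma 2(c) once more. This gives Eq. (4). ∎

## III. APPLICATION TO AN ISING CHAIN

### A. Model and methods

The model of Refs. [3,20] is built on the open chain

$$H_0=-\sum_{j<n}\sigma_x^j\sigma_x^{j+1}+\mu\sum_j\sigma_z^j.$$

Define Majorana operators $a_j=\prod_{l<j}(-\sigma_z^l)\sigma_x^j$ and $b_j=\prod_{l<j}(-\sigma_z^l)\sigma_y^j$. In the ferromagnetic phase $0<\mu<1$, the nonlocal perturbation of Zhang and Song [20] is

$$D=\tfrac12\sqrt{1-\mu^2}\sum_{j=1}^n\mu^{j-1}D_j,\qquad D_j=a_j-ib_{n+1-j}.$$

Take $H=H_0+\kappa D$ with $0<\kappa\le1$ and $T\ge1$. We bound its propagator by a finite-size version of their edge-mode argument.

The anticommutation relations give $D^2=0$ and $\|D\|\le1$. With $b_0=a_{n+1}=0$, they also give

$$[H_0,a_j]=2i(\mu b_j-b_{j-1}),\qquad[H_0,b_j]=2i(a_{j+1}-\mu a_j).$$

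The sums in $[H_0,D]$ telescope, so $\|[H_0,D]\|\le2\mu^n$. In the interaction picture, $D(t)$ therefore differs from $D$ by at most $2\mu^n|t|$. The propagator of $\kappa D$ is $I-i\kappa tD$. Duhamel's formula and Grönwall's inequality now yield

$$\|U(t)\|\le(1+\kappa T)\exp[\kappa T^2(1+\kappa T)\mu^n],\qquad|t|\le T.\tag{12}$$

### B. Results

Suppose $\kappa T^2(1+\kappa T)\mu^n\le1$, which for fixed $\mu$ allows times exponential in $n$. Then Theorem 1 applies with $\gamma=C=e(1+\kappa T)$, $\ell=O(n^2)$ and $\alpha=O(n)$. For $\delta=1/2$, the circuit has

$$\tilde O\!\left(n^4T^2(1+\kappa T)^3\right)$$

gates. Equation (12) also bounds $U(T)^{-1}$. The success probability is therefore at least $1/(4C^4)-2\varepsilon$ for every input, including the thermal states used for the Loschmidt echo in Ref. [3].

A method that requires dissipative dynamics must first add a uniform loss. The anti-Hermitian part of $H$ has eigenvalues $\pm i\kappa\sqrt{1-\mu^{2n}}/2$. The success probability before amplification is then at most $C^2\exp(-\kappa T\sqrt{1-\mu^{2n}})$. Theorem 1 avoids this exponential loss.

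The numerical examples of Ref. [3] keep a single term, $H=H_0+\kappa D_j$. There $\ell=O(n)$, and Theorem 1 gives $\tilde O(n^3T^2C^3)$ gates with $\gamma=C=\max_{0\le t\le T}\|U(t)\|$. We do not claim a polynomial bound on $C$ for this truncated model.

### C. Computational cost analysis

*Success probability and width.* On input $\varrho$, the ideal circuit succeeds with probability

$$(1-\delta)^2\,\mathrm{Tr}[U(T)\varrho U(T)^\dagger]/\gamma^2.\tag{13}$$

Any heralded process that realizes the invertible operator $U(T)$ on all inputs has Kraus operators proportional to $U(T)$. Its success probability is therefore at most $\mathrm{Tr}[U(T)\varrho U(T)^\dagger]/\|U(T)\|^2$. Equation (13) attains this up to $(1-\delta)^2$ when $\gamma=\|U(T)\|$.

The width is also minimal, unless $U(T)$ is proportional to a unitary. With no ancilla, a circuit followed by a projective measurement applies an operator that is either unitary or singular.

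The dilation used in Refs. [2,3] has a parameter $\eta_0$. It requires $\|U(t)\|^2\le1+\eta_0^2$ throughout the evolution, and it succeeds with probability $\mathrm{Tr}[U(T)\varrho U(T)^\dagger]/(1+\eta_0^2)$. Every time-independent instance it covers thus satisfies Eq. (2) with $\gamma=C=\sqrt{1+\eta_0^2}$. Theorem 1 matches its success probability up to $(1-\delta)^2$.

*Classical work.* The construction needs scalar Fourier coefficients, signal-processing angles, small linear programs, and decompositions of matrices of polylogarithmic dimension. The angles can be found in polynomial time [21], and the other tasks are standard. The total work is polynomial in the gate bound. A full system matrix is formed only in the case $n<b$ of Lemma 4, where its dimension is polylogarithmic.

*Comparison.* The table shows the dependence of one run on $T$ and $\varepsilon$, with all other parameters fixed.

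| Method | Ancillas | Mid-circuit measurement | Hamiltonians | Gates |
|---|---|---|---|---|
| Variational dilation [3] | 1 | No | General, small $n$ | No bound |
| Repeated postselection [8] | 1 | Yes | Dissipative | $O(T^2/\varepsilon)$ |
| LCHS [6,7] | Growing | No | Dissipative | $\tilde O(T)$ |
| Linear systems [5] | Growing | No | General | $\tilde O(T)$ |
| Theorem 1 | 1 | No | General, time independent | $\tilde O(T^2)$ |
| Theorem 2 | 1 | No | Dissipative, time dependent | $\tilde O(T^2)$ |

## IV. DISCUSSIONS AND OUTLOOK

We have given explicit circuits for the single-ancilla dilation of non-Hermitian dynamics. They keep the register size and the single final measurement of Ref. [3], while removing its training stage and its exponential classical computation. Their dependence on precision is exponentially better than that of Ref. [8], and Theorem 1 needs no dissipativity assumption.

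Three limitations remain. First, the results are asymptotic. The logarithmic powers are large, we report no numerical tests, and we claim no advantage on present devices. On lattices, the bound of Ref. [8] also has a better dependence on $n$.

Second, our dependence on time is quadratic, while larger registers allow nearly linear dependence. We do not know whether one ancilla forces this gap.

Third, a time-dependent Hamiltonian with gain falls under Theorem 2 only after a uniform loss is added. The success probability is then restored through $\gamma$, but the factor $1/\gamma$ in Eq. (4) can be exponential in $\beta T$. A single-ancilla bound that is polynomial in the transient growth remains open for this case.

## References

[1] Y. Ashida, Z. Gong, and M. Ueda, Adv. Phys. **69**, 249 (2020).

[2] Y. Wu *et al.*, Science **364**, 878 (2019).

[3] H. Liu, X. Yang, K. Tang, L. Che, X. Nie, T. Xin, J. Li, and D. Lu, Phys. Rev. A **107**, 062608 (2023), arXiv:2211.14826.

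[4] S. X. Li *et al.*, arXiv:2510.19157.

[5] H. Krovi, Quantum **7**, 913 (2023); D. W. Berry and P. C. S. Costa, Quantum **8**, 1369 (2024).

[6] D. An, J.-P. Liu, and L. Lin, Phys. Rev. Lett. **131**, 150603 (2023); D. An, A. M. Childs, and L. Lin, Commun. Math. Phys. **407**, 19 (2026).

[7] G. H. Low and R. D. Somma, arXiv:2508.19238.

[8] D. Fang, D. L. George, and Y. Tong, arXiv:2507.16995.

[9] S. Chakraborty, Quantum **8**, 1496 (2024); S. Chakraborty *et al.*, arXiv:2504.02385.

[10] F. Vasconcelos and A. Gilyén, arXiv:2507.07900.

[11] C. Kang and Y. Su, arXiv:2510.06316.

[12] Y. Zhang and C. Shao, arXiv:2607.01843.

[13] P. R. Halmos, Trans. Amer. Math. Soc. **144**, 381 (1969).

[14] A. Barenco *et al.*, Phys. Rev. A **52**, 3457 (1995); H. Buhrman, R. Cleve, M. Koucký, B. Loff, and F. Speelman, Proc. STOC 2014, p. 857.

[15] T. J. Yoder, G. H. Low, and I. L. Chuang, Phys. Rev. Lett. **113**, 210501 (2014).

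[16] V. V. Shende, S. S. Bullock, and I. L. Markov, IEEE Trans. Comput.-Aided Des. **25**, 1000 (2006).

[17] A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, Proc. STOC 2019, p. 193; theorem numbers refer to arXiv:1806.01838.

[18] G. H. Low, V. Kliuchnikov, and N. Wiebe, arXiv:1907.11679.

[19] S. Takahira, A. Ohashi, T. Sogabe, and T. S. Usuda, Quantum Inf. Comput. **20**, 14 (2020).

[20] K. L. Zhang and Z. Song, Phys. Rev. Lett. **126**, 116401 (2021).

[21] J. Haah, Quantum **3**, 190 (2019).
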